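\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,tikz,hyperref}

\newcommand{\ch}{\mathrm{ch}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\RHom}{\mathrm{RHom}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Coh}{\mathrm{Coh}}
\newcommand{\Der}{\mathrm{Der}}
\newcommand{\Spl}{\mathrm{Spl}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\cH}{\mathcal H}
\newcommand{\sE}{\mathscr E}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem*{theorem*}{Theorem}

\title{Smoothness and Poisson structures of Bridgeland moduli spaces without wall-crossing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X$ be a projective Poisson surface whose canonical class is proportional to the polarization. We give a short proof of the theorem of Li and Zhao that moduli spaces of Bridgeland stable objects on $X$ are smooth and Poisson. Smoothness is deduced from the classical Bogomolov inequality, without deforming the stability condition. The Jacobi identity follows by comparing two cyclic sums.
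\end{abstract}

\section*{Introduction}
Mukai \cite{Muk} discovered that moduli spaces of stable sheaves on K3 and abelian surfaces are holomorphic symplectic manifolds. For a surface which is only Poisson, Tyurin \cite{Tyu} wrote down a bivector field on the moduli space, and Bottacin \cite{Bo} verified the Jacobi identity. Hurtubise and Markman \cite[Theorem 5.3]{HM} then treated all smooth moduli spaces of simple sheaves, by transforming them into moduli spaces of vector bundles.

Mukai's theorem was extended from sheaves to complexes by Inaba \cite{In}. Li and Zhao \cite{LZ} joined these two lines of work in the following theorem, of which we give a simpler proof.

\begin{theorem*}[Theorems \ref{thm:smooth} and \ref{thm:poisson}]
Let $X$ be a smooth projective surface, $s\in H^0(X,-K_X)$ a non-zero Poisson structure, and $H$ an ample divisor such that $K_X$ is numerically a multiple of $H$. For every stability condition obtained by tilting with respect to $H$, the moduli space of stable objects of a given character is smooth, and $s$ induces a Poisson structure $\theta_s$ on it.
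\end{theorem*}

The assumption on $H$ is the one in the corrected version of \cite{LZ}. Both halves of the proof are simplified.

First, smoothness rests on the vanishing of $\Hom(E,E\otimes K_X)$, and the difficulty is that $E$ and $E\otimes K_X$ lie in different hearts. Following a suggestion of Bayer, \cite{LZ} joins the two stability conditions by a path and follows the stable factors of $E$ across the walls. Mozgovoy \cite{Moz} obtains vanishing theorems for arbitrary polarizations by controlling extremal phases under deformation, with the help of a new Bogomolov type inequality. In \cite{Li} the vanishing is part of a general theory of a real quotient of the stability manifold. We work directly with a morphism $E\to E\otimes K_X$. It has an image in each of the two hearts, and the two images differ by a sheaf. The classical Bogomolov inequality for sheaves then forces the morphism to be zero. The argument does not use Bridgeland's deformation theorem, the local finiteness or nesting of walls, the Bogomolov inequality for stable complexes, or the stability of derived duals.

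Second, as in \cite{In,LZ}, we study the bracket by differentiating the differential of a universal complex. The computation in \cite{LZ} takes place on a resolution by line bundles, and has to argue that certain derivatives of cocycles are again cocycles. We use the Dolbeault complex, where the pairing is antisymmetric on all cochains, so that this step disappears. Two applications of the Leibniz rule show that the Jacobiator is equal to twice itself.

\medskip
\textbf{Future work.} Our vanishing argument uses a single slope function, so it does not recover the results of \cite{Moz} for polarizations not proportional to $K_X$. It would be interesting to have an equally direct proof of those.

\medskip
\textbf{Acknowledgments.} Several ideas below are borrowed. Attaching a chord of a parabola to a stable object comes from \cite{LZ}. The linear forms $L_{a,b}$, and in essence the statement of Lemma \ref{lem:hom}, appear in \cite[Section 1]{Li}; our contribution is the proof. That proof is in the spirit of Mumford's derivation of Kodaira vanishing from the Bogomolov inequality. Lemma \ref{lem:chart} is a form of the $T^1$-lifting argument of Ran and Kawamata. Describing such pairings by integrals of traces goes back to Atiyah and Bott, and is used for Bottacin's bivector in \cite{Hi}. For complexes we use Quillen's formalism of supertraces.

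\section*{Notation}
We work over $\mathbb C$. We write $K$ for the canonical bundle of $X$ and for its pullbacks, and $\cH^i(E)$ for the cohomology sheaves of $E\in\mathrm D^b(X)$. Commutators of graded operators are graded commutators.

\section{Stability conditions}
\subsection{Geometric stability conditions}
We recall the tilting construction of \cite{Bri,AB}, in the coordinates of \cite{LZ}. Fix an ample divisor $H$ and a real divisor $D$ with $H.D=0$. Put $\ch^D=e^{-D}\ch$ and
\[
v=(v_0,v_1,v_2)=(H^2\ch_0^D,\ H.\ch_1^D,\ \ch_2^D),\qquad \deg_x=v_1-xv_0\quad(x\in\mathbb R).
\]
The \emph{slopes} of a sheaf $G$ are the values of $\mu=v_1/v_0$ on its Harder--Narasimhan factors, torsion having slope $+\infty$. We write $G_{>x}$ and $G_{\geq x}$ for the corresponding steps of the filtration. A lower bound for the slopes passes to quotients, and an upper bound passes to subsheaves.

For $t\in\mathbb R$, the tilted heart $\Coh_{\#t}$ consists of the complexes $E$ with cohomology in degrees $-1$ and $0$, such that $\cH^{-1}(E)$ has slopes $\leq t$ and $\cH^0(E)$ has slopes $>t$.

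\begin{defn}
For $q>\frac12t^2$, the stability condition $\sigma_{t,q}$ has heart $\Coh_{\#t}$ and central charge
\[
Z_{t,q}=-v_2+qv_0+i\deg_t.
\]
\end{defn}

A non-zero object of the heart has central charge in $\mathbb R_{>0}e^{i\pi\phi}$ for a unique $\phi\in(0,1]$, its phase. In particular it has $v\neq0$. It is stable if all its proper non-zero subobjects have smaller phase. We always shift stable objects so that they lie in the heart.

\subsection{Potential walls and slopes}
For real numbers $a<b$, consider the linear form
\[
L_{a,b}=2v_2-(a+b)v_1+ab\,v_0.
\]
In the plane with coordinates $(v_1/v_0,v_2/v_0)$, it vanishes on the line through the points $(a,\frac12a^2)$ and $(b,\frac12b^2)$.

For a $\mu$-semistable torsion-free sheaf, the Bogomolov inequality \cite[Theorem 3.4.1]{HL} and the Hodge index theorem give $2v_0v_2\leq v_1^2$, that is, $L_{a,b}\leq v_0(\mu-a)(\mu-b)$. Summing over Harder--Narasimhan factors, we get
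\begin{equation}\label{eq:bog}
L_{a,b}(G)<0\quad\text{for every sheaf $G\neq0$ with slopes in $(a,b)$.}
\end{equation}

\begin{defn}
Let $a<t<b$. An object $E\in\Coh_{\#t}$ has \emph{type} $(a,t,b)$ if $L_{a,b}$ is non-positive on its subobjects and non-negative on its quotients in $\Coh_{\#t}$.
\end{defn}

\begin{lemma}\label{lem:type}
\begin{enumerate}
\item[(i)] A $\sigma_{t,q}$-stable object $E$ with $\deg_t(E)>0$ has type $(a,t,b)$ for some $a$ and $b$.
\item[(ii)] If $E$ has type $(a,t,b)$, then $\cH^{-1}(E)$ has slopes $\leq a$ and $\cH^0(E)$ has slopes $\geq b$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Choose $m\in\mathbb R$ such that $L=2(v_2-qv_0-m\deg_t)$ vanishes on $E$. By stability, $L\leq0$ on subobjects of $E$, and hence $L\geq0$ on quotients. The polynomial $x^2-2q-2m(x-t)$ is negative at $x=t$. So it has real roots $a<t<b$, and $L=L_{a,b}$.

(ii) The sheaves $G=\cH^{-1}(E)_{>a}$ and $G'=\cH^0(E)/\cH^0(E)_{\geq b}$ have slopes in $(a,b)$. In $\Coh_{\#t}$, the object $G[1]$ is a subobject of $E$ and $G'$ is a quotient of $E$. Thus $L_{a,b}(G)\geq0$ and $L_{a,b}(G')\geq0$, and $G=G'=0$ by \eqref{eq:bog}.
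\end{proof}

\section{Smoothness of Bridgeland moduli spaces}
\subsection{Morphisms between different hearts}
The usual proof of a Hom vanishing for stable objects considers the image of a morphism. When the source and the target lie in different hearts, we use two images.

\begin{lemma}\label{lem:images}
Let $t'\leq t$, and let $f:E\to F$ be a morphism with $E\in\Coh_{\#t}$ and $F\in\Coh_{\#t'}$. Then $f$ factors through a quotient $I$ of $E$ in $\Coh_{\#t}$, and also through a subobject $I'$ of $F$ in $\Coh_{\#t'}$, such that:
\begin{enumerate}
\item[(i)] $\cH^0(I)$ and $\cH^0(I')$ are quotients of $\cH^0(E)$, while $\cH^{-1}(I)$ and $\cH^{-1}(I')$ are subsheaves of $\cH^{-1}(F)$;
\item[(ii)] $v(I)=v(I')+v(G)$ for a sheaf $G$, possibly zero, with slopes in $(t',t]$.
\end{enumerate}
\end{lemma}
\begin{proof}
Complete $f$ to a triangle $W\to E\to F$. The cohomology of $W$ lies in degrees $-1,0,1$. Moreover $\cH^{-1}(W)$ is a subsheaf of $\cH^{-1}(E)$, and $\cH^1(W)$ is a quotient of $\cH^0(F)$. Put $S=\cH^0(W)$. For $x\in\mathbb R$, truncation for the t-structure with heart $\Coh_{\#x}$ gives a triangle $N_x\to W\to Q_x$, where the only cohomology sheaves of the outer terms are
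\begin{align*}
\cH^{-1}(N_x)&=\cH^{-1}(W), & \cH^0(N_x)&=S_{>x},\\
\cH^0(Q_x)&=S/S_{>x}, & \cH^1(Q_x)&=\cH^1(W).
\end{align*}
The octahedral axiom for $N_x\to W\to E$ factors $f$ as $E\to I_x\to F$, with triangles
\[
N_x\to E\to I_x\qquad\text{and}\qquad I_x\to F\to Q_x[1].
\]
By the first triangle, $\cH^{>0}(I_x)=0$ and $\cH^0(E)\to\cH^0(I_x)$ is surjective. By the second, $\cH^{<-1}(I_x)=0$ and $\cH^{-1}(I_x)\to\cH^{-1}(F)$ is injective. In particular $I_x$ lies in both hearts.

Take $I=I_t$ and $I'=I_{t'}$, so that (i) holds. Since $N_t\in\Coh_{\#t}$, the object $I$ is a quotient of $E$. Since $Q_{t'}[1]\in\Coh_{\#t'}$, the object $I'$ is a subobject of $F$. Finally,
\[
v(I)-v(I')=v(N_{t'})-v(N_t)=v(S_{>t'}/S_{>t}).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:hom}
Suppose that $E$ has type $(a,t,b)$ and $F$ has type $(a',t',b')$, with $a'<a$, $t'\leq t$ and $b'<b$. Then $\Hom(E,F)=0$.
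\end{lemma}

\begin{center}
\begin{tikzpicture}[yscale=0.55]
\draw[thick] (-3.3,5.445) parabola bend (0,0) (3.3,5.445);
\draw (-3,4.5) -- node[right] {$L_{a',b'}$} (-1,0.5);
\draw (0.5,0.125) -- node[left] {$L_{a,b}$} (2.5,3.125);
\draw[dashed] (-3,4.5) -- node[above] {$L=L_{a',b}$} (2.5,3.125);
\node at (-3,4.5) {$\bullet$};     \node[left] at (-3,4.5) {$a'$};
\node at (-1,0.5) {$\bullet$};     \node[below left] at (-1,0.5) {$b'$};
\node at (0.5,0.125) {$\bullet$};  \node[below right] at (0.5,0.125) {$a$};
\node at (2.5,3.125) {$\bullet$};  \node[right] at (2.5,3.125) {$b$};
\end{tikzpicture}

Figure: the three chords. The two solid ones are allowed to cross.
\end{center}

\begin{proof}
Given $f:E\to F$, take $I$, $I'$ and $G$ as in Lemma \ref{lem:images}. By Lemmas \ref{lem:images}(i) and \ref{lem:type}(ii), both $I$ and $I'$ have $\cH^{-1}$ with slopes $\leq a'$ and $\cH^0$ with slopes $\geq b$. Hence $\deg_b(I)\geq0$ and $\deg_{a'}(I')\geq0$. The form $L=L_{a',b}$ can be written in two ways:
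\[
L=L_{a,b}+(a-a')\deg_b=L_{a',b'}-(b-b')\deg_{a'}.
\]
We have $L_{a,b}(I)\geq0$ and $L_{a',b'}(I')\leq0$ by the definition of type, and $L(G)\leq0$ by \eqref{eq:bog}. Therefore
\[
0\leq(a-a')\deg_b(I)\leq L(I)\leq L(I')\leq-(b-b')\deg_{a'}(I')\leq0,
\]
and all these numbers vanish. In particular $L(G)=0$, so $G=0$ by \eqref{eq:bog}. Now $v(I)=v(I')$ is killed by the three independent forms $\deg_b$, $\deg_{a'}$ and $L$. Thus $v(I)=0$, so $I=0$ and $f=0$.
\end{proof}

\subsection{Smoothness}
We apply this to $F=E\otimes K$. Sheaves of finite length have non-zero $\Ext^2$ and must be set aside.

\begin{lemma}\label{lem:ext}
Suppose that $K\equiv-kH$ with $k>0$, and let $E$ be $\sigma_{t,q}$-stable. Then $\Ext^2(E,E)=0$, unless $E$ is a sheaf of finite length.
\end{lemma}
\begin{proof}
The space $\Ext^2(E,E)$ is Serre dual to $\Hom(E,E\otimes K)$. Tensoring with $K$ is an equivalence $\Coh_{\#t}\to\Coh_{\#(t-k)}$. It sends $v$ to $(v_0,\ v_1-kv_0,\ v_2-kv_1+\frac12k^2v_0)$, so that
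\[
L_{a-k,b-k}(-\otimes K)=L_{a,b}(-).
\]
If $\deg_t(E)>0$, then $E$ has some type $(a,t,b)$ by Lemma \ref{lem:type}(i). Hence $E\otimes K$ has type $(a-k,t-k,b-k)$, and Lemma \ref{lem:hom} applies.

If $\deg_t(E)=0$, all non-zero subobjects of $E$ have phase $1$. By stability, $E$ is then either a sheaf, necessarily of finite length, or $G[1]$ for a $\mu$-semistable sheaf $G$ of slope $t$. In the latter case $\Hom(G,G\otimes K)=0$ by comparing slopes.
\end{proof}

We use the same foundations as \cite{LZ}. By \cite{Inab,Lieb}, the objects $E$ with $\Hom(E,E)=\mathbb C$ and $\Ext^{<0}(E,E)=0$ form a $\mathbb G_m$-gerbe over an algebraic space $\Spl$, locally of finite type over $\mathbb C$. Every point of $\Spl$ has an \'etale chart $U=\mathrm{Spec}\,R$ with a universal family $\sE$, which we represent by a bounded complex of vector bundles on $U\times X$. First order deformations are classified by $\Ext^1$: the Kodaira--Spencer map
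\begin{equation}\label{eq:ks}
\kappa:\Der_{\mathbb C}(R,N)\longrightarrow\Ext^1(\sE,\sE\otimes_RN)
\end{equation}
is an isomorphism, natural in the finite $R$-module $N$. The $\sigma_{t,q}$-stable objects of a given character form an open subspace $M\subset\Spl$, see \cite{To,BLM}. Openness is needed only to give a meaning to $M$.

\begin{lemma}\label{lem:chart}
Let $E$ be a point of $\Spl$. Assume that $\Ext^2(E,E)=0$, or that $K$ is trivial on an open set containing the support of $E$. Then every sufficiently small chart $U$ at $E$ is smooth. Moreover, $\kappa$ and Serre duality give identifications
\begin{equation}\label{eq:tangent}
\Gamma(U,T_U)=\Ext^1(\sE,\sE),\qquad\Gamma(U,\Omega_U)=\Ext^1(\sE,\sE\otimes K),
\end{equation}
compatible with restriction to points.
\end{lemma}
\begin{proof}
Let $u\in U$ correspond to $E$; we shrink $U$ around $u$ whenever necessary. Represent the perfect complex $\RHom(\sE,\sE)$ by a finite complex $(C,\partial)$ of free $R$-modules which is minimal, meaning that $\partial$ vanishes at $u$. Then $C^i$ has rank $\dim\Ext^i(E,E)$, and relative Serre duality reads
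\[
\RHom(\sE,\sE\otimes K)\cong C^\vee[-2].
\]

The identity of $\sE$ is a cocycle generating $C^0$, so $\partial^0=0$. We claim that $\partial^1=0$ too. In the first case, $C^2=0$. In the second case, as $X$ is proper, we may assume that $K$ is trivial on a neighborhood of the support of $\sE$. Then $\sE\otimes K\cong\sE$, so $C$ is quasi-isomorphic to $C^\vee[-2]$. A quasi-isomorphism of minimal complexes is an isomorphism near $u$. It identifies $\partial^1$, up to sign, with the transpose of $\partial^0$, which proves the claim.

Now \eqref{eq:ks} says that $\Hom_R(\Omega_R,N)\cong H^1(C\otimes N)=C^1\otimes N$, naturally in $N$. Thus $\Omega_R\cong(C^1)^\vee$ is free, which in characteristic zero implies that $U$ is smooth \cite[Tag 04QN]{St}. Finally $H^1(C)=C^1$ and $H^1(C^\vee[-2])=(C^1)^\vee$, also after any base change. This gives \eqref{eq:tangent}.
\end{proof}

\begin{theorem}\label{thm:smooth}
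Suppose that $X$ has a non-zero Poisson structure $s$ and that $K\equiv-kH$ for some $k$. Then the moduli space $M$ and the moduli stack of $\sigma_{t,q}$-stable objects of a given character are smooth.
\end{theorem}
\begin{proof}
The divisor of $s$ is effective, so either $k>0$ or $K$ is trivial. Any line bundle on $X$ is trivial near a finite set. So, by Lemma \ref{lem:ext}, every stable object satisfies one of the two assumptions of Lemma \ref{lem:chart}. Hence $M$ is smooth, and so is the stack, which is a $\mathbb G_m$-gerbe over it.
\end{proof}

\section{Poisson structures on Bridgeland moduli spaces}
Keep the assumptions of Theorem \ref{thm:smooth}. As in \cite{Tyu,Bo,LZ}, define a bilinear form on $T_E^*M=\Ext^1(E,E\otimes K)$ by
\[
\theta_s(\alpha,\beta)=\Tr(s\alpha\circ\beta)\in H^2(X,K)=\mathbb C.
\]
By \eqref{eq:tangent}, the same formula makes sense for the family $\sE$, so $\theta_s$ is a regular tensor field on $M$. We must show that the bracket $\{f,g\}=\theta_s(df,dg)$ is antisymmetric and satisfies the Jacobi identity. It suffices to do this for regular functions on a chart $U$ as in Lemma \ref{lem:chart}.

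Write $A^{0,\bullet}$ for smooth forms of type $(0,\bullet)$ on the complex manifold $U\times X$. Give $A^{0,\bullet}(\sE)$ its total grading and its total differential $\delta=\bar\partial+d_{\sE}$, with the Koszul sign rule. Put
\[
\mathcal A=A^{0,\bullet}(\mathcal End^\bullet\sE),\qquad\mathcal K=A^{0,\bullet}(\mathcal End^\bullet\sE\otimes K),
\]
with the total grading and the differential $[\delta,-]$. Thus $\mathcal A$ is the algebra of graded $A^{0,\bullet}$-linear operators on $A^{0,\bullet}(\sE)$. Classes in the two Ext groups of \eqref{eq:tangent} have Dolbeault representatives in $\mathcal A^1$ and $\mathcal K^1$. The Yoneda product becomes composition, and $\Tr$ becomes the map
\[
\textstyle\int:\mathcal K^2\to C^\infty(U)
\]
which integrates the supertrace over the fibers $\{u\}\times X$. For arbitrary $\alpha,\beta\in\mathcal K^1$, closed or not, set $\omega(\alpha,\beta)=\int s\alpha\beta$. The supertrace kills graded commutators, so
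\begin{equation}\label{eq:skew}
\omega(\alpha,\beta)=-\omega(\beta,\alpha).
\end{equation}
In particular $\theta_s$ is antisymmetric.

A regular vector field $\xi$ on $U$ acts on $A^{0,\bullet}$ by differentiating coefficients in product coordinates, and this action commutes with $\bar\partial$. A \emph{lift} of $\xi$ is a $\mathbb C$-linear operator $\nabla$ of total degree $0$ on $A^{0,\bullet}(\sE)$ such that
\[
\nabla(\varphi e)=\xi(\varphi)e+\varphi\nabla e\qquad\text{for }\varphi\in A^{0,\bullet},\ e\in A^{0,\bullet}(\sE).
\]
The commutator of lifts of $\xi$ and $\eta$ is a lift of $[\xi,\eta]$. We extend a lift to $\sE\otimes K$ by treating local sections of $K$ pulled back from $X$ as constants. For $\alpha\in\mathcal K$ we write $\nabla\alpha=[\nabla,\alpha]\in\mathcal K$. Since $s$ is pulled back from $X$, we have $[\nabla,s\alpha]=s\nabla\alpha$.

\begin{lemma}\label{lem:lift}
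\begin{enumerate}
\item[(i)] The cocycles in $\mathcal A^1$ representing $\kappa(\xi)$ are exactly the commutators $[\nabla,\delta]$, where $\nabla$ is a lift of $\xi$.
\item[(ii)] For every lift $\nabla$ of $\xi$ and all $\alpha,\beta\in\mathcal K^1$,
\[
\xi\,\omega(\alpha,\beta)=\omega(\nabla\alpha,\beta)+\omega(\alpha,\nabla\beta).
\]
\end{enumerate}
\end{lemma}
\begin{proof}
Choose frames for the terms of $\sE$ on an open cover of $U\times X$. Differentiation along $\xi$ in these frames defines local lifts $\nabla_i$ commuting with $\bar\partial$. A partition of unity gives a global lift $\nabla$.

(i) The class $\kappa(\xi)$ is obtained by differentiating the differential and the transition matrices of $\sE$ along $\xi$. That is, it is given by the \v Cech cocycle with components $[\nabla_i,\delta]$ and $\nabla_i-\nabla_j$. In the \v Cech--Dolbeault complex, the cochain $(\nabla-\nabla_i)_i$ makes this cocycle cohomologous to $[\nabla,\delta]$. The other lifts are the operators $\nabla+c$ with $c\in\mathcal A^0$, and adding $c$ changes $[\nabla,\delta]$ by the arbitrary coboundary $-[\delta,c]$.

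(ii) Locally, any lift is $\nabla_i+c$ with $c$ a local section of $\mathcal A^0$, and the commutator with $c$ has supertrace zero. So differentiating under the integral gives $\xi\int s\alpha\beta=\int[\nabla,s\alpha\beta]$. Now apply the Leibniz rule.
\end{proof}

\begin{theorem}\label{thm:poisson}
The bivector field $\theta_s$ is a Poisson structure on $M$.
\end{theorem}
\begin{proof}
For each regular function $f$ on $U$, choose a cocycle $\alpha_f\in\mathcal K^1$ representing $df$. Then $\{f,g\}=\omega(\alpha_f,\alpha_g)$. By Lemma \ref{lem:lift}(i), the duality between the two spaces in \eqref{eq:tangent} takes the form
\begin{equation}\label{eq:pair}
\xi(h)=\textstyle\int[\nabla,\delta]\,\alpha_h\qquad\text{for every lift $\nabla$ of $\xi$.}
\end{equation}
By the definition of $\theta_s$, the vector field $\xi_f=\{f,-\}$ has $\kappa(\xi_f)=s\,df$. So, again by Lemma \ref{lem:lift}(i), it has a lift $\nabla_f$ for which
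\[
[\nabla_f,\delta]=s\alpha_f
\]
holds as an equality of cochains.

Put $T(f,g,h)=\omega(\nabla_f\alpha_g,\alpha_h)$. Lemma \ref{lem:lift}(ii) and \eqref{eq:skew} give
\begin{equation}\label{eq:one}
\{f,\{g,h\}\}=T(f,g,h)-T(f,h,g).
\end{equation}
On the other hand, $[\nabla_f,\nabla_g]$ is a lift of $[\xi_f,\xi_g]$, and
\[
[[\nabla_f,\nabla_g],\delta]=[\nabla_f,s\alpha_g]-[\nabla_g,s\alpha_f]=s(\nabla_f\alpha_g-\nabla_g\alpha_f).
\]
Applying \eqref{eq:pair} to this lift, we get
\begin{equation}\label{eq:two}
\{f,\{g,h\}\}+\{g,\{h,f\}\}=[\xi_f,\xi_g](h)=T(f,g,h)-T(g,f,h).
\end{equation}
Sum \eqref{eq:one} and \eqref{eq:two} over the cyclic permutations of $f,g,h$. Both right hand sides become the alternating sum of $T$ over all six permutations. The left hand sides become $J$ and $2J$, where
\[
J=\{f,\{g,h\}\}+\{g,\{h,f\}\}+\{h,\{f,g\}\}.
\]
Hence $J=2J$, and $J=0$.
\end{proof}

\begin{rem}
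This section used only the smoothness of $U$ and \eqref{eq:tangent}. The latter holds at every smooth point of $\Spl$: the nearby tangent spaces all have dimension $\mathrm{rk}\,C^1$, which forces $\partial^0=\partial^1=0$ in the proof of Lemma \ref{lem:chart}. So the same argument shows that $\theta_s$ is Poisson on the smooth locus of $\Spl$, for every projective Poisson surface.
\end{rem}

\end{document}
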